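# A rank bound for strong convergence, and a short proof of Friedman's theorem for zig-zag products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dogon and Maor proved that the new spectrum of a random zig-zag product converges to the spectrum of the zig-zag product with the infinite tree. Their proof quotes strong convergence theorems and a computation in analytic combinatorics. We give a self-contained proof of the full result, including the tail bound and all three random models. We use the polynomial method, but replace its analysis of the first-order correction by the inequality |trace| ≤ rank × norm. The same argument proves the Bordenave–Collins theorem without linearization, positivization, Schwartz distributions or moment growth estimates.

## 1. Introduction

### 1.1 The theorem

Let $S$ be a set of $d$ letters with an involution $s\mapsto s^{-1}$. Let $\Gamma$ be the group of *reduced* words, those in which no letter is next to its inverse. Its identity is the empty word $\emptyset$, and its Cayley graph is the $d$-regular tree. We consider three random actions of $\Gamma$ on $[n]$.

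- **(P)** Here $s^{-1}\ne s$ for all $s$, and the $d/2$ free generators act by independent uniform permutations.
- **(M)** Here $s^{-1}=s$ for all $s$, $n$ is even, and the letters act by independent uniform perfect matchings.
- **(I)** Here $s^{-1}=s$ for all $s$, and the letters act by independent uniform involutions.

Let $H$ be a $c$-regular vertex-transitive graph on $S$, with adjacency matrix $A$. As in [CCM, DM], assume that $H^2$ has fewer than $d/2$ components. Equivalently, the eigenvalue $c^2$ of $A^2$ has multiplicity less than $d/2$. Put

$$
h_H(x)=\det(x-A^2),\qquad 
\mathcal Z(x)=x\sqrt{1-\frac{d\,h_H(x)}{x\,h_H'(x)}},\qquad 
\Lambda_H=\min_{x>c^2}\mathcal Z(x).
$$

An action $\pi$ of $\Gamma$ has the rotation map $R(e_s\otimes\delta_v)=e_{s^{-1}}\otimes\delta_{sv}$. The zig-zag product [RVW] of its Schreier graph with $H$ has adjacency operator

$$
Z=(A\otimes I)\,R\,(A\otimes I)=\sum_{s\in S}Ae_{s^{-1}}e_s^{\mathsf T}A\otimes\pi(s). \tag{1}
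$$

Write $Z_n$ for this operator under the random action, and $Z_n^\circ$ for its restriction to $\mathbb C^S\otimes\mathbf 1^\perp$. The spectrum of $Z_n^\circ$ is the *new spectrum*. Write $Z_\infty$ for the operator under the left action of $\Gamma$ on itself. It is the adjacency operator of the zig-zag product of the tree with $H$.

**Theorem 1** (Dogon–Maor [DM, Theorems 1.2, 3.5, 3.6]).

(a) *On the trivial subspace $\mathbb C^S\otimes\mathbf 1$, the operator $Z_n$ acts as $AFA$, where $Fe_s=e_{s^{-1}}$. In models (M) and (I) this is $A^2$.*

(b) *In all three models, $\operatorname{spec}Z_n^\circ$ converges to $\operatorname{spec}Z_\infty$ in Hausdorff distance, in probability. Moreover $\|Z_\infty\|=\Lambda_H$, so $\|Z_n^\circ\|\to\Lambda_H$ in probability.*

(c) *In model (P), for all $n$ and $\varepsilon>0$,*
$$\mathbb P\big(\|Z_n^\circ\|\ge\Lambda_H+\varepsilon\big)\le C_H\,\varepsilon^{-9}n^{-1}.$$

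By (a) and (b), the whole spectrum of $Z_n$ converges to $\operatorname{spec}(AFA)\cup\operatorname{spec}Z_\infty$. Our proof also gives (c) in model (M).

### 1.2 Previous work

When $A$ is the all-ones matrix, (b) contains Friedman's theorem [Fri, Bor]. The number $\Lambda_H$ was found by Cohen, Cohen and Maor [CCM], who proved matching lower and existence bounds.

Dogon and Maor deduce Theorem 1 from strong convergence, using the representation (1), which also appears in [OW]. Alev and Rao [AR] treat related constructions in the same way. Strong convergence is due to Bordenave and Collins [BC] for (P) and (M), and to Barbieri and Jezernik [BJ] for (I).

The simplest proof of strong convergence that we know of is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [CGTV]. In model (P) it gives a tail bound $O(\varepsilon^{-8}\log(1/\varepsilon)/n)$ for the norm, with explicit constants. It begins with a short proof of an expansion

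$$\mathbb E\operatorname{Tr}p(Z_n^\circ)=n\nu_0(p)+\nu_1(p)+O(1/n).$$

One must then show that $\nu_1$ creates no outliers. In [CGTV], $\nu_1$ is extended to a Schwartz distribution, and its support is bounded through the growth rate of its moments. This confines the support only to an interval. To exclude outliers in spectral gaps, one proves the norm bound for all noncommutative polynomials. That takes a further reduction, such as linearization or the positivization trick of Magee and de la Salle [MS]. See the survey [vH], and [BJ, Bow] for recent proofs along these lines.

### 1.3 What is new

1. **A rank bound for $\nu_1$** (Lemma 3 and Proposition 5). We bound $\nu_1(p)$ directly by $(\deg p)^3$ times the maximum of $|p|$ on the limiting spectrum. This one estimate replaces all the steps just described. It handles edges, gaps and matrix coefficients together, for both (P) and (M).
2. **A direct proof that $\|Z_\infty\|=\Lambda_H$** (Section 4). Cauchy–Schwarz and one test vector replace the singularity analysis of [CCM] and [DM, Appendix A].
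3. **A reduction of (I) to (M)** (Section 5). A coupling and a cutoff replace the fractional-power expansions of [BJ], which treats more general groups.

Lemma 4 goes back to Nica [Nic] and Linial–Puder [LP]. Proposition 6 and the use of Chebyshev expansions are from [CGTV]. We prove these in full. The finite-rank commutator in Lemma 3 is familiar from the K-theory of groups acting on trees [PV, JV]; we have not seen it used for this purpose.

Apart from the spectral theorem and Parseval's identity, we quote only **A. Markov's inequality**: a real polynomial $P$ of degree at most $D$ satisfies

$$\|P'\|_J\le \frac{2D^2}{|J|}\,\|P\|_J$$

on every compact interval $J$. Throughout, $\|f\|_J=\sup_J|f|$, and "with high probability" means with probability tending to $1$ as $n\to\infty$.

## 2. There are no outliers

In this section the model is (P) or (M). The special form of (1) plays no role, so fix any finite sum

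$$X=\sum_{w\in\Gamma}\hat X(w)\otimes w,\qquad \hat X(w)\in M_m(\mathbb C),\qquad \hat X(w^{-1})=\hat X(w)^*.$$

Define the self-adjoint operators $X_n$, $X_n^\circ$ and $X_\infty$ as for $Z$, and let $\Sigma=\operatorname{spec}X_\infty$. All their spectra lie in $[-K,K]$, where $K=1+\sum_w\|\hat X(w)\|$. Let $\ell\ge1$ bound the lengths of the words in $X$. Constants $C$ depend only on $X$ and $d$.

**Theorem 2.** *For all $n$ and $\varepsilon>0$, the expected number of eigenvalues of $X_n^\circ$ at distance at least $\varepsilon$ from $\Sigma$ is at most $C\varepsilon^{-9}/n$.*

Let $p$ be a real polynomial of degree at most $q$, where $q\ge 1$. Let $t(w)$ be the trace of the coefficient of $w$ in $p(X)$. It vanishes when $|w|>L:=q\ell$. If $\operatorname{fix}(w)$ is the number of fixed points of $w$ in $[n]$, then

$$\operatorname{Tr}p(X_n^\circ)=\sum_w t(w)\,\big(\operatorname{fix}(w)-1\big). \tag{2}$$

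### 2.1 The rank bound

The sum in the next lemma may have exponentially many nonzero terms, but the bound is linear in $q$.

**Lemma 3.** *Let $(g_i,h_i)$ be finitely many pairs of reduced words. Suppose that the $g_i$ are distinct and nonempty, the $h_i$ are distinct, and there is no cancellation in any product $g_ih_i$. Then*
$$\Big|\sum_i t(g_ih_i)\Big|\le Cq\,\|p\|_\Sigma .$$

*Proof.* After splitting the family into $d$ parts, we may assume that all $g_i$ end in the same letter $s$. Since there is no cancellation, no $h_i^{-1}$ ends in $s$.

Let $\Pi$ be the projection of $\mathbb C^m\otimes\ell^2(\Gamma)$ onto the coordinates indexed by words ending in $s$. Left multiplication by a word of length at most $\ell$ does not change the last letter of a word longer than $\ell$. Hence the commutator $[\Pi,X_\infty]$ has finite rank $r\le C$.

Put $W=[\Pi,p(X_\infty)]$. The identity

$$[\Pi,X_\infty^k]=\sum_{j=0}^{k-1}X_\infty^{j}\,[\Pi,X_\infty]\,X_\infty^{k-1-j}$$

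shows that the range of $W$ lies in $\sum_{j<q}X_\infty^j\operatorname{ran}[\Pi,X_\infty]$. So $\operatorname{rank}W\le rq$. By the spectral theorem, $\|W\|\le2\|p\|_\Sigma$.

The $m\times m$ block of $p(X_\infty)$ in row $g_i$ and column $h_i^{-1}$ is the coefficient of $g_ih_i$. The same is true of $W$, because $\Pi$ keeps $g_i$ and kills $h_i^{-1}$. Let $V$ send $\xi\otimes\delta_{g_i}$ to $\xi\otimes\delta_{h_i^{-1}}$ and kill all other coordinates. By distinctness, $\|V\|\le1$. Therefore

$$\Big|\sum_i t(g_ih_i)\Big|=|\operatorname{Tr}(WV)|\le\operatorname{rank}(W)\,\|W\|\le 2rq\,\|p\|_\Sigma.\qquad\square$$

### 2.2 Fixed points of words

Put $Q(x)=\prod_{j=1}^{2L}(1-jx)^d$.

**Lemma 4.** *For each reduced word $w$ with $|w|\le L$ there is a rational function $\phi_w$ such that $Q\phi_w$ is a polynomial of degree at most $3dL$ and*
$$\tfrac1n\,\mathbb E[\operatorname{fix}(w)-1]=\phi_w(1/n)\qquad(n>2L).$$
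*We have $\phi_\emptyset(x)=1-x$. If $w\neq\emptyset$, then $\phi_w(0)=0$ and*

$$\phi_w'(0)=\#\{(a,u,k): k\ge2,\ w=au^ka^{-1}\}-\#\{(a,s): s=s^{-1},\ w=asa^{-1}\}. \tag{3}$$

*Here $a$ and $u\ne\emptyset$ are words, $s$ is a letter, and the factorizations hold letter by letter, without cancellation.*

*Proof.* The case $w=\emptyset$ is clear. Otherwise write $w=aw_0a^{-1}$ with $a$ as long as possible. Then $\operatorname{fix}(w)=\operatorname{fix}(w_0)$. Every factorization in (3) uses this same $a$: if $uu$ is reduced, the first and last letters of $u$ are not mutually inverse. So we may assume $w=w_0$.

If $w$ is a single letter $s=s^{-1}$, it has no fixed points, and $\phi_w(x)=-x$. Otherwise $w=s_l\cdots s_1$ with $s_{j+1}\ne s_j^{-1}$ for all $j\in\mathbb Z/l$.

A fixed point of $w$ corresponds to a sequence $(v_j)_{j\in\mathbb Z/l}$ in $[n]$ satisfying the constraints $s_jv_{j-1}=v_j$. Sort all sequences by their pattern of equal terms. Each pattern defines a connected graph. Its vertices are the $\alpha$ distinct terms, and its edges are the $\beta\le L$ distinct constraints, where $sv=v'$ and $s^{-1}v'=v$ count as one constraint. Discard the patterns whose constraints cannot hold in the model.

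A given pattern has $n(n-1)\cdots(n-\alpha+1)$ sequences. A uniform permutation, or a uniform matching, satisfies $b$ consistent constraints with probability

$$\frac1{n(n-1)\cdots(n-b+1)},\qquad\text{or}\qquad\frac1{(n-1)(n-3)\cdots(n-2b+1)},$$

respectively. So, with $x=1/n$, the pattern contributes

$$\frac{x^{\beta-\alpha+1}\prod_{j=1}^{\alpha-1}(1-jx)}{Q_0(x)}$$

to $\frac1n\mathbb E\operatorname{fix}(w)$, where $Q_0$ divides $Q$ and $Q_0(0)=1$. Let $\phi_w$ be the sum of these contributions, minus $x$.

The vertex $v_j$ has two distinct edge-ends, labelled $s_j^{-1}$ and $s_{j+1}$. So all degrees are at least $2$ and $\beta\ge\alpha$. This gives $\phi_w(0)=0$. Each numerator has degree $\beta\le L$, which gives the degree bound.

Finally, $\phi_w'(0)+1$ counts the patterns with $\beta=\alpha$, that is, those whose graph is a cycle. The walk $(v_j)$ never backtracks, so it winds around this cycle some number $k\ge1$ of times. Then $w=u^k$, and $v_i=v_j$ exactly when $i\equiv j\pmod{|u|}$. Conversely, each factorization $w=u^k$ gives one such pattern. Removing $k=1$ gives (3). $\square$

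Define

$$\Phi=\sum_w t(w)\phi_w,\qquad \nu_0(p)=\Phi(0),\qquad \nu_1(p)=\Phi'(0).$$

Each $\phi_w$ is determined by $w$ alone, so $\nu_0$ and $\nu_1$ are linear in $p$. By (2), $\mathbb E\operatorname{Tr}p(X_n^\circ)=n\Phi(1/n)$ for $n>2L$.

### 2.3 The main terms and the remainder

**Proposition 5.** $\ |\nu_0(p)|+|\nu_1(p)|\le Cq^3\|p\|_\Sigma$.

*Proof.* By Lemma 4,

$$\nu_0(p)=t(\emptyset),\qquad \nu_1(p)=-t(\emptyset)+\sum_{a,u,k}t(au^ka^{-1})-\sum_{a,s}t(asa^{-1}).$$

The sums run over the factorizations in (3) of words of length at most $L$. Clearly $|t(\emptyset)|\le m\|p\|_\Sigma$.

In the first sum, fix $k$ and $|a|$; there are at most $L^2$ choices. Cut each word into $g=au$ and $h=u^{k-1}a^{-1}$. Since $k\ge2$, either piece determines $(a,u)$. So Lemma 3 applies.

In the second sum, fix $s$ and apply Lemma 3 with $g=as$ and $h=a^{-1}$. $\square$

**Proposition 6.** *For every $n$ allowed by the model,*
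$$\big|\mathbb E\operatorname{Tr}p(X_n^\circ)-n\nu_0(p)-\nu_1(p)\big|\le \frac{Cq^8}{n}\,\|p\|_{[-K,K]}.$$

*Proof.* Scale so that $\|p\|_{[-K,K]}=1/m$. Then $|\operatorname{Tr}p(X_n^\circ)|\le n$. Put $D=3dL$, $N=4D^2$ and $J=[0,1/N]$. On $J$ we have

$$1\ge Q\ge1-dL(2L+1)/N\ge\tfrac12.$$

The polynomial $P=Q\Phi$ has degree at most $D$, and $P(1/n)\in[-1,1]$ for all even $n\ge N$. In particular $P$ is real. Every point of $J$ is within $N^{-2}$ of such a point $1/n$, and Markov's inequality gives $\|P'\|_J\le\frac12N^2\|P\|_J$. Hence $\|P\|_J\le1+\frac12\|P\|_J$, that is, $\|P\|_J\le2$.

Now apply Markov's inequality to $P,P',Q,Q'$ and use the quotient rule. We get

$$\|\Phi\|_J\le4,\qquad\|\Phi'\|_J\le CN^2,\qquad\|\Phi''\|_J\le CN^4.$$

For $n\ge N$, the quantity to be bounded is $n|\Phi(1/n)-\Phi(0)-\Phi'(0)/n|$, which is at most $CN^4/n$ by Taylor's theorem. For $n<N$, the triangle inequality bounds it by $5n+CN^2\le CN^4/n$. Finally, $N\le Cq^2$. $\square$

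### 2.4 Proof of Theorem 2

We may assume $\varepsilon\le2K$. Convolve the indicator of $\{x:\operatorname{dist}(x,\Sigma)\ge\varepsilon/2\}$ with a smooth probability density rescaled to have support in $(-\varepsilon/2,\varepsilon/2)$. The result is a function $\chi\ge0$ that vanishes on $\Sigma$ and equals $1$ at distance at least $\varepsilon$ from $\Sigma$. It satisfies $|\chi^{(k)}|\le C\varepsilon^{-k}$ for $k\le9$. It suffices to bound $\mathbb E\operatorname{Tr}\chi(X_n^\circ)$.

Expand $f(\theta)=\chi(K\cos\theta)=\sum_{j\ge0}b_j\cos j\theta$. By Cauchy–Schwarz and Parseval,

$$\sum_{j\ge1}j^8|b_j|\le C\Big(\sum_{j\ge 1} j^{18}b_j^2\Big)^{1/2}\le C\|f^{(9)}\|_{L^2}\le C\varepsilon^{-9}. \tag{4}$$

Let $p_q(x)=\sum_{j\le q}b_jT_j(x/K)$, where $T_j(\cos\theta)=\cos j\theta$. Apply Proposition 6 to each term with $j\ge1$; the constant term has remainder zero. By (4) and Proposition 5,

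$$\mathbb E\operatorname{Tr}p_q(X_n^\circ)\le Cnq^3\|p_q\|_\Sigma+C\varepsilon^{-9}/n .$$

By (4) again, $|p_q-\chi|\le C\varepsilon^{-9}q^{-8}$ on $[-K,K]$. Since $\chi$ vanishes on $\Sigma$, it follows that $q^3\|p_q\|_\Sigma\to0$. Letting $q\to\infty$ with $n$ fixed gives $\mathbb E\operatorname{Tr}\chi(X_n^\circ)\le C\varepsilon^{-9}/n$. $\square$

## 3. No part of the spectrum is missed

This direction is standard. We use two facts, here and in Section 5. First, a bounded self-adjoint operator $Y$ satisfies

$$\operatorname{dist}(\lambda,\operatorname{spec}Y)=\inf_{\|\xi\|=1}\|(Y-\lambda)\xi\|. \tag{5}$$

Second, if $\xi\in\mathbb C^m\otimes\mathbb C^n$ is supported over $k$ points of $[n]$, then its *trivial component*, its projection onto $\mathbb C^m\otimes\mathbf 1$, has norm at most $\sqrt{k/n}\,\|\xi\|$.

**Lemma 7.** *Suppose that $\mathbb P(w\cdot1=1)\to0$ for every $w\ne\emptyset$. Then for each $\varepsilon>0$, with high probability, every point of $\Sigma$ is within $3\varepsilon$ of $\operatorname{spec}X_n^\circ$.*

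*Proof.* Given $\lambda\in\Sigma$, choose a finitely supported unit vector $\xi$ with $\|(X_\infty-\lambda)\xi\|<\varepsilon$. With high probability the equivariant map $g\mapsto g\cdot1$ is injective on the union of the supports of $\xi$ and $X_\infty\xi$. It then carries $\xi$ to a unit vector $\xi'$ with $\|(X_n-\lambda)\xi'\|<\varepsilon$.

The trivial component of $\xi'$ has norm $O(n^{-1/2})$. Removing it and using (5) gives $\operatorname{dist}(\lambda,\operatorname{spec}X_n^\circ)<2\varepsilon$ for large $n$. Apply this to each point of a finite $\varepsilon$-net of $\Sigma$. $\square$

In models (P) and (M), Lemma 4 gives $\mathbb P(w\cdot1=1)=\mathbb E\operatorname{fix}(w)/n\to0$. So Theorem 2 and Lemma 7 show that $\operatorname{spec}X_n^\circ\to\Sigma$ in Hausdorff distance, in probability. Since $X$ was arbitrary, this also proves the strong convergence theorem of [BC] for these models.

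## 4. The norm of the limit

The upper bound below is the usual weighted estimate along the edges of a tree; compare [Leh]. The lower bound comes from its equality case.

**Proposition 8.** *The minimum defining $\Lambda_H$ is attained, and $\|Z_\infty\|=\Lambda_H$.*

*Proof.* All operators here are real, so we use real vectors. We write $A$ also for $A\otimes I$.

For $x>c^2$, let $M=A(x-A^2)^{-1}A$. By vertex-transitivity, $M$ has constant diagonal $\psi>0$ and $M^2$ has constant diagonal $\omega$. Taking traces in $I+M=x(x-A^2)^{-1}$ gives $1+\psi=xh_H'(x)/(d\,h_H(x))$. Therefore

$$\mathcal Z(x)=x\theta,\qquad\text{where }\ \theta=\sqrt{\psi/(1+\psi)}.$$

*Upper bound.* Orient the tree towards a fixed end. Each vertex $v$ then has one parent, $s(v)v$, and its children are the vertices $jv$ with $j\in S\setminus\{s(v)\}$.

Let $\Delta$ be the diagonal operator that multiplies the coordinate $(j,v)$ by $\theta^{-1}$ if $j=s(v)$, and by $\theta$ otherwise. The rotation $R$ swaps coordinates in pairs, one pair for each edge, and each pair has one coordinate of each kind. So the inequality $2|ab|\le\theta^{-1}a^2+\theta b^2$ gives $\pm R\le\Delta$. Hence $\pm Z_\infty\le A\Delta A$.

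Since $\theta^{-1}-\theta=\theta/\psi$, the operator $A\Delta A$ is block diagonal with block $\theta B_{s(v)}$ at $v$, where

$$B_s=A^2+\psi^{-1}Ae_se_s^{\mathsf T}A .$$

Cauchy–Schwarz for the positive definite form $x-A^2$ gives

$$\langle Ae_s,y\rangle^2\le \langle Ae_s,(x-A^2)^{-1}Ae_s\rangle\,\langle y,(x-A^2)y\rangle=\psi\,\langle y,(x-A^2)y\rangle .$$

This says that $B_s\le x$. Hence $\|Z_\infty\|\le x\theta=\mathcal Z(x)$ for every $x>c^2$.

*The minimizer.* From $x\,dM/dx=-M-M^2$ we get $x\psi'=-\psi-\omega$. Thus

$$x\,(\log\mathcal Z)'=1-\frac{\psi+\omega}{2\psi(1+\psi)}=\frac{1-\gamma}{2},\qquad\text{where }\ \gamma=\frac{\omega-\psi^2}{\psi(1+\psi)} .$$

Let $\mu<d/2$ be the multiplicity of $c^2$ in $A^2$. As $x\downarrow c^2$ this eigenvalue dominates $\psi$ and $\omega$, so $\gamma\to d/\mu-1>1$. As $x\to\infty$ we have $\gamma\to0$. So $\mathcal Z$ attains its minimum, and $\gamma=1$ there. Fix this $x$.

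*Lower bound.* The vectors $y_s=(x-A^2)^{-1}Ae_s$ all have the same nonzero norm. They satisfy $Ay_s=Me_s$ and $B_sy_s=xy_s$.

Fix a vertex $o$, and define weights on its descendants by

$$\alpha_o=1,\qquad \alpha_{jv}=\alpha_v\,\theta M_{j,s(v)}/\psi\quad(j\ne s(v)).$$

The squared weights of the children of $v$ sum to $\alpha_v^2\,\theta^2(\omega-\psi^2)/\psi^2=\gamma\alpha_v^2=\alpha_v^2$. Let $\xi_v=\alpha_vy_{s(v)}$ on generations $0,\dots,k$, and let $\xi_v=0$ elsewhere. These generations contribute equally to $\|\xi\|^2$.

Put $\eta=A\xi$. For a vertex $v$ and its child $w=jv$, both in generations $0,\dots,k$,

$$\eta_w(s(w))=\alpha_w\psi=\theta\alpha_vM_{j,s(v)}=\theta\,\eta_v(j).$$

So $R\eta$ and $\Delta\eta$ agree on both coordinates of that edge. Consequently, on generations $1,\dots,k-1$,

$$(Z_\infty\xi)_v=\theta B_{s(v)}\xi_v=x\theta\,\xi_v.$$

Only generations $0$ and $k$ contribute to $\langle\xi,(Z_\infty-x\theta)\xi\rangle$. This quantity therefore stays bounded as $k\to\infty$, while $\|\xi\|^2\to\infty$. Hence $\|Z_\infty\|\ge x\theta=\Lambda_H$. $\square$

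**Proof of Theorem 1 for (P) and (M).** Part (a), in any model, follows from (1) and $\pi(s)\mathbf 1=\mathbf 1$. Part (b) is Section 3 with $X=Z$, together with Proposition 8. For (c), an eigenvalue of modulus at least $\Lambda_H+\varepsilon$ lies at distance at least $\varepsilon$ from $\operatorname{spec}Z_\infty$, so Theorem 2 applies. $\square$

## 5. The involution model

It remains to prove (b) in model (I). Take $X=Z$, so that $\Sigma=\operatorname{spec}Z_\infty$. View the action as a graph with edges coloured by $S$, with a *loop* for each fixed point of each letter. We compare this graph with the tree near the loops, and with model (M) away from them.

**Step 1: loops are sparse.** Let $I_n$ be the number of involutions of $[n]$, so $I_n\ge(n-1)I_{n-2}$. The number $f_s$ of loops of colour $s$ satisfies

$$\mathbb E f_s(f_s-1)=n(n-1)I_{n-2}/I_n\le n.$$

So with high probability $f_s\le n^{3/5}$ for all $s$. Condition on such values of the $f_s$. The estimates below are uniform in them.

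Fix a connected coloured graph with $\alpha$ vertices, $l$ loops and $\beta\ge\alpha-1$ other edges. Reveal the edges of a potential copy one at a time. Each prescribed loop has conditional probability $O(n^{-2/5})$, and each other edge $O(n^{-1})$. The expected number of copies is therefore

$$O\big(n^{\alpha-\beta-2l/5}\big). \tag{6}$$

This is $o(n)$ unless the graph is a tree without loops. By symmetry, a ball of fixed radius around the point $1$ is such a tree with high probability. So Lemma 7 applies, and we need only exclude outliers.

The bound (6) is $o(1)$ if $l\ge3$, and also if $l\ge1$ and $\beta\ge\alpha$. Fix an integer $\rho\ge1$, and let $U$ be the subgraph induced on the points within distance $\rho$ of a loop. With high probability, *every component of $U$ is a tree with one or two loops attached*. Indeed, a component with three or more loops contains a connected subgraph of bounded size with three loops. Any other component has bounded size and contains a loop, so (6) rules out a cycle in it.

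**Step 2: near the loops.** On this event, every $\xi$ supported at distance less than $\rho$ from the loops satisfies

$$\|(Z_n-\lambda)\xi\|\ge\operatorname{dist}(\lambda,\Sigma)\,\|\xi\|\qquad(\lambda\in\mathbb R). \tag{7}$$

This is the usual unfolding argument for amenable covers. Since $Z_n\xi$ is supported in $U$, we may treat each component separately.

If the component has one loop, take two copies of it. Replace the two loops by a single edge of the same colour joining their base points. If it has two loops, take a two-way infinite row of copies. Join consecutive copies in the same way, using the two loops alternately. In both cases we obtain a properly edge-coloured tree, which embeds in the Cayley tree of $\Gamma$.

Let $\tilde\xi$ repeat $\xi$ on both copies in the first case, and on $k$ consecutive copies in the second. Then $(Z_\infty-\lambda)\tilde\xi$ is the same repetition of $(Z_n-\lambda)\xi$, apart from an error of bounded norm at the two ends in the second case. Apply (5) to $\tilde\xi$, and let $k\to\infty$ in the second case. This proves (7).

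**Step 3: away from the loops.** Let $n'\in\{n,n+1\}$ be even. Independently for each letter, pair up its fixed points uniformly at random, including the extra point $n+1$ if $n$ is odd. This gives a perfect matching of $[n']$. Its law is invariant under $\operatorname{Sym}(n)$, which acts transitively on these matchings, so it is uniform.

We have thus built a sample of model (M). Let $Z'$ be its zig-zag operator. If $\xi$ vanishes at all points with a loop, then $Z'\xi=Z_n\xi$, where vectors are extended by zero to $[n']$. By Theorem 2, with high probability the new spectrum of $Z'$ lies within $n^{-1/10}$ of $\Sigma$.

**Step 4: a cutoff.** Work on the events above. Let $\xi$ be a unit eigenvector of $Z_n^\circ$ with eigenvalue $\lambda$, and put $\delta=\operatorname{dist}(\lambda,\Sigma)\le 2K$. Define

$$\varphi(v)=\max\{0,\ 1-\operatorname{dist}(v,\text{loops})/\rho\},\qquad \xi_1=\varphi\xi,\qquad\xi_2=\xi-\xi_1 .$$

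Since $\varphi$ changes by at most $1/\rho$ along an edge, (1) gives $\|[Z_n,\varphi]\|\le K/\rho$. Hence $\|(Z_n-\lambda)\xi_i\|\le K/\rho$ for $i=1,2$. By (7),

$$\delta\|\xi_1\|\le K/\rho .$$

The vector $\xi_1$ is supported over $O(n^{3/5})$ points, so its trivial component is $o(1)$. The same holds for $\xi_2$, because $\xi$ has no trivial component. Also $\xi_2$ vanishes at the points with a loop. So Step 3 and (5) give

$$\delta\|\xi_2\|\le K/\rho+o(1).$$

Since $\|\xi_1\|+\|\xi_2\|\ge1$, adding the two bounds gives $\delta\le2K/\rho+o(1)$, uniformly over the eigenvalues of $Z_n^\circ$. As $\rho$ was arbitrary, the proof of Theorem 1 is complete. $\square$
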